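# Half the Average Value: A Short Proof of the Posted-Price Theorem for Budget-Constrained Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Goel, Gollapudi and Munagala proved that sequential posted prices earn a constant fraction of the optimal revenue from additive bidders with budgets, demand limits and independent monotone-hazard-rate values. We give a one-page proof. Each item is priced, for each bidder, at half of her average budget-capped value conditional on receiving it in a fractional optimum. A geometric series shows that she accepts this price often enough. The proof uses no virtual values, no result of Myerson and no structural property of optimal solutions. The approximation factor improves from $192e^2\approx1419$ to $24$.

## 1. The theorem

There are finitely many bidders $i$ and indivisible items $j$. Bidder $i$ has additive private values $v_{ij}$, a public budget $B_i>0$, and a public integer limit $n_i\ge1$ on the number of items she takes.

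As in [1], the $v_{ij}$ are independent positive integer random variables with known, finitely supported distributions. Each has a *monotone hazard rate* (MHR): the ratio $\Pr[v>s]/\Pr[v=s]$ is nonincreasing in $s$. Equivalently,
$$c_s=\Pr[v>s\mid v\ge s]$$
is nonincreasing for $s=1,2,\dots$, where we put $c_s=0$ above the support.

**The benchmark.** A mechanism, possibly randomized, assigns disjoint bundles $A_i$ with $|A_i|\le n_i$ and charges payments $P_i\le B_i$. It is *ex post individually rational* (IR) if $P_i\le\sum_{j\in A_i}v_{ij}$ always. Let $\mathrm{OPT}$ be the largest expected revenue of such a mechanism. We impose no incentive constraint, so $\mathrm{OPT}$ is at least the revenue of every ex post IR mechanism that is Bayesian incentive compatible (BIC) or dominant-strategy truthful.

**Posted prices.** The seller fixes in advance, possibly at random, which items are offered to each bidder and at what prices. Bidders then arrive one at a time and buy from what is left. Such an auction is ex post IR and truthful in dominant strategies for every outcome of the seller's coins.

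A bidder *wants* an item if it is offered to her at a price at most her value. As in [1], we assume only that she buys nothing she does not want, and that she buys all the available items she wants whenever together they fit her budget and demand limit. She need not solve a knapsack problem.

> **Theorem 1.** One can compute in polynomial time a sequential posted-price auction whose expected revenue is at least $\mathrm{OPT}/24$, for every order of the bidders.

This is the main result of [1] (Theorem 3.6; all numbering follows the arXiv version), with a simpler auction and a better constant. The appendix derives the guarantee for the particular auction of [1] as well.

The benchmark needs one clarification. The abstract of [1] compares with the optimal ex post truthful mechanism, while its Theorem 3.6 says "optimal BIC mechanism". Theorem 1 covers both when IR is required ex post. If the benchmark need only be IR in expectation, as the text of [1] allows, the statement is false, by an example in [3]. Proposition 3 gives the correct factor for that reading, up to a constant.

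## 2. Previous work and what is new

The simplest proof I know of in the literature for the full theorem is the original one. It has six steps.

1. Relax the problem to a linear program, and show by an exchange argument that an optimum is monotone (Lemma 3.1).
2. Show that truncation preserves MHR (Claim 3.2).
3. Show that the virtual value is at least half the value with probability at least $e^{-2}$, by passing to a continuous distribution and integrating its hazard rate (Lemma 3.3).
4. Move to a second linear program, written in virtual values (Lemma 3.4).
5. Turn its optimum into lotteries over prices, by another exchange argument and Myerson's payment identity (Lemma 3.5).
6. Thin the offers at random and bound the probability of a conflict (Theorem 3.6).

Cole and Rao [2] record the resulting constant $192e^2$ and extend the result to $\alpha$-strongly regular distributions.

Later results with better constants prove different statements. Chawla, Malec and Malekian [3] treat single-parameter and unit-demand bidders. Alaei's pricing result for budgeted additive bidders [4] has no demand limits and compares only with item pricings. Daskalakis, Devanur and Weinberg [5] give a 3-approximation by a Bayesian mechanism, not by posted prices. The posted prices of [6, 7] approximate liquid welfare, not revenue.

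**What is new.** We read the price directly off the first linear program, by a formula that works for *any* feasible solution. The monotonicity argument in step 1 and all of steps 2–5 are replaced by Lemma 2 below, whose proof is a geometric series. The formula also keeps each price at most half the budget, which is what the last step needs. No outside result is used except that linear programs can be solved in polynomial time.

**What is borrowed.** The relaxation and the random thinning come from [1]. Counting wanted items instead of purchased ones is standard in contention resolution [8, 9]. Halving an expected value is familiar from welfare pricing [10].

That MHR makes revenue comparable to welfare is well known; see Dhangwatnotai, Roughgarden and Yan [11], and Feng and Jin [12]. Their inequalities concern threshold allocations and involve the monopoly price. Lemma 2 is an elementary relative that needs neither. Its first step is the classical "new better than used" property of MHR distributions [13].

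## 3. Proof of Theorem 1

**Lemma 2.** *Let $v$ be MHR, and let $x\in[0,1]$ be a random variable, possibly dependent on $v$, with mean $q>0$. If $0<p\le \mathbb E[vx]/(2q)$, then $\Pr[v>p]\ge q/2$.*

*Proof.* Let $g=\Pr[v>p]$; we may assume $g<1$. With $a=\lfloor p\rfloor$ we have $g=c_1\cdots c_a$. Since the $c_s$ are nonincreasing, every integer $k\ge1$ satisfies
$$\Pr[v>kp]\le\Pr[v>ka]=c_1\cdots c_{ka}\le g^k. \tag{1}$$
Multiply the inequality $v\le p+p\sum_{k\ge1}\mathbf 1[v>kp]$ by $x$ and take expectations, using $x\le1$ in the sum:
$$2pq\le\mathbb E[vx]\le pq+p\,\frac g{1-g}.$$
Hence $g\ge q/(1+q)\ge q/2$. ∎

**The relaxation.** Put $w_{ij}=\min(v_{ij},B_i)$. Take a variable $x_{ij}(s)\in[0,1]$ for each $s$ in the support of $v_{ij}$, and write
$$q_{ij}=\mathbb E[x_{ij}(v_{ij})],\qquad r_{ij}=\mathbb E[w_{ij}\,x_{ij}(v_{ij})].$$
Let $\mathrm{LP}$ be the maximum of $\sum_{i,j}r_{ij}$ subject to
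$$\sum_i q_{ij}\le1\quad\forall j,\qquad \sum_j q_{ij}\le n_i\quad\forall i,\qquad \sum_j r_{ij}\le B_i\quad\forall i. \tag{2}$$

Then $\mathrm{OPT}\le\mathrm{LP}$. Indeed, an ex post IR mechanism has
$$P_i\le\min\Big(B_i,\sum_{j\in A_i}v_{ij}\Big)\le\sum_{j\in A_i}w_{ij}.$$
So $x_{ij}(s)=\Pr[j\in A_i\mid v_{ij}=s]$ satisfies the first two constraints and gives $\sum_jr_{ij}\ge\mathbb E P_i$. If this sum exceeds $B_i$, scale down bidder $i$'s variables until it equals $B_i$, which is still at least $\mathbb EP_i$.

**The auction.** Solve the linear program and ignore all pairs with $q_{ij}=0$. Independently for each remaining pair, offer item $j$ to bidder $i$
$$\text{at price}\quad p_{ij}=\frac{r_{ij}}{2q_{ij}}\qquad\text{with probability}\quad\theta_{ij}=\frac{q_{ij}}{6\Pr[v_{ij}\ge p_{ij}]}.$$
Since $w_{ij}\le v_{ij}$, Lemma 2 applies and gives $\theta_{ij}\le1$. Since $w_{ij}\le B_i$, we have $p_{ij}\le B_i/2$.

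**The revenue.** Let $X_{ij}$ indicate that $i$ wants $j$, whether or not $j$ is still available when she arrives. These indicators are independent, with
$$\mathbb EX_{ij}=q_{ij}/6,\qquad \mathbb E[p_{ij}X_{ij}]=r_{ij}/12.$$
Measure the competition faced by the pair $(i,j)$ by
$$L_{ij}=\sum_{h\ne i}X_{hj}+\frac1{n_i}\sum_{k\ne j}X_{ik}+\frac2{B_i}\sum_{k\ne j}p_{ik}X_{ik}.$$
By (2), each of the three terms has mean at most $1/6$, so $\mathbb EL_{ij}\le1/2$.

Suppose $X_{ij}=1$ and $L_{ij}<1$. Then nobody else wants $j$, so it is available. Bidder $i$ wants at most $n_i$ items, and their total price is at most $B_i/2+p_{ij}\le B_i$. So she buys $j$. Thus, in every outcome and for every order,
$$\text{revenue}\ \ge\ \sum_{i,j}p_{ij}X_{ij}\,(1-L_{ij}). \tag{3}$$
Since $L_{ij}$ is independent of $X_{ij}$,
$$\mathbb E[\text{revenue}]\ \ge\ \sum_{i,j}\frac{r_{ij}}{12}\cdot\frac12\ =\ \frac{\mathrm{LP}}{24}\ \ge\ \frac{\mathrm{OPT}}{24}.\qquad ∎$$

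This completes the proof. Nothing below is needed for Theorem 1.

## 4. Scope of the argument

**Welfare.** As $\mathrm{OPT}$ has no incentive constraints, it equals the expected optimal *liquid welfare*, $\mathbb E\max_A\sum_i\min(B_i,\sum_{j\in A_i}v_{ij})$. Without budgets, that is, with all $B_i$ large enough, the revenue is therefore at least $1/24$ of the optimal social welfare. This is Corollary 3.7 of [1].

**Pairwise independence.** The right side of (3) is quadratic in the $X_{ij}$, so pairwise independent values suffice.

**No coins are needed.** Inequality (3) holds for all offer probabilities $\theta_{ij}$. The mean of its right side is an explicit polynomial that is affine in each $\theta_{ij}$ separately. Move them to $0$ or $1$, one at a time, without decreasing it. This gives a deterministic auction with the same guarantee.

**Continuous values and large supports.** Lemma 2 uses MHR only through the bound $\Pr[v>kp]\le\Pr[v>p]^k$. For a continuous MHR value this follows from the concavity of $t\mapsto\log\Pr[v>t]$, which vanishes at $0$.

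For values in $[1,H]$, round $w_{ij}$ down to a power of $1+\varepsilon$ and let $x_{ij}$ depend only on the rounded number. The program then has $O(1+\varepsilon^{-1}\log H)$ variables per pair, and the factor becomes $24(1+\varepsilon)$. Lemma 2 is applied to the true $v_{ij}$, so the rounded distribution need not be MHR.

**Individual rationality in expectation.** A mechanism is *interim IR* if each bidder's expected utility, given her own values, is nonnegative. Budgets and demand limits must still hold in every outcome.

**Proposition 3.** *Let $\kappa\ge1$, and suppose that $v_{ij}\le\kappa B_i$ always. Then the auction of Section 3 earns at least $1/(24\kappa)$ of the revenue of every interim IR mechanism. For integer $\kappa$, no ex post IR mechanism can guarantee more than a $1/\kappa$ fraction of the optimal BIC, interim IR revenue on all such instances.*

*Proof.* We have $v_{ij}\le\kappa w_{ij}$, so interim IR gives $\mathbb EP_i/\kappa\le\mathbb E\sum_{j\in A_i}w_{ij}$. Also $\mathbb EP_i/\kappa\le B_i$. The relaxation argument in Section 3 now gives $\sum_i\mathbb EP_i/\kappa\le\mathrm{LP}$, which proves the first claim.

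The second claim is the example from [3]. Take one item and $\kappa$ bidders, each with an integer budget $B$ and the known value $\kappa B$. Charging everyone $B$ and giving the item to a uniformly random bidder is BIC and interim IR, and earns $\kappa B$. An ex post IR mechanism can charge only the winner, so it earns at most $B$. ∎

Point masses are MHR, but they are not essential to the example. With values uniform on $\{1,\dots,2\kappa B\}$, offering each bidder the same lottery ticket earns at least $\kappa B/2$.

So the factor $24$ holds against interim IR mechanisms whenever no single value exceeds its bidder's budget, and no constant factor holds in general. The step of [1] that needs ex post IR is in its Lemma 3.1, where the payment per item *received* is bounded by the budget.

## Appendix. The original auction

The same argument shows that the auction in Figure 2 of [1] earns at least $\mathrm{OPT}/192$. Virtual values appear here only because they occur in that auction's definition.

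**Definition.** Let $V_{ij}=\min(v_{ij},B_i/4)$, where $B_i/4$ is an integer, as the discrete virtual values of [1] require. By MHR, the support of $V=V_{ij}$ is an interval of integers, and on it
$$\varphi(s)=s-\Pr[V>s]/\Pr[V=s]$$
is increasing. Let $\mathrm{LP2}$ be the value of program (2) with variables $y_{ij}(s)\in[0,1]$, with $\mathbb E[y_{ij}(V_{ij})]$ in place of $q_{ij}$, and with $\mathbb E[\varphi_{ij}(V_{ij})y_{ij}(V_{ij})]$ in place of $r_{ij}$.

The auction takes an optimum in which each $y_{ij}$ is nondecreasing and has at most one fractional entry. It draws independent prices $\pi_{ij}$ from the support of $V_{ij}$ with $\Pr[\pi_{ij}\le s]=y_{ij}(s)$; any remaining probability means no offer. It then keeps each offer independently with probability $1/4$.

Such an optimum exists. Given any optimum and $\tau\in[0,1]$, replace each $y_{ij}$ of bidder $i$ by the function that puts mass $\tau\,\mathbb E[y_{ij}(V_{ij})]$ on the highest values. Her contribution to the objective is continuous in $\tau$. It is $0$ at $\tau=0$, and at $\tau=1$ it is at least her original contribution, which is nonnegative by optimality. Choose $\tau$ to match the original contribution.

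**Analysis.** Since $\Pr[V=s]\,\varphi(s)=s\Pr[V\ge s]-(s+1)\Pr[V\ge s+1]$, telescoping gives, for each $t$ in the support,
$$\mathbb E\big[\varphi(V)\,\mathbf 1[V\ge t]\big]=t\Pr[V\ge t]. \tag{4}$$

First, $\mathrm{LP2}\ge\mathrm{LP}/8$. Fix a pair with parameters $q>0$, $r$ and $p$ from Section 3. Since $p/2\le B_i/4$, Lemma 2 gives $\Pr[V\ge p/2]\ge q/2$. Let $t$ be the least support point with $t\ge p/2$. Then $t\Pr[V\ge t]\ge pq/4=r/8$, so
$$y(s)=\frac{r}{8t\Pr[V\ge t]}\,\mathbf 1[s\ge t]$$
lies in $[0,1]$. Its mean is $r/(8t)\le q$, and by (4) it contributes exactly $r/8$ to the objective. These functions, with $y=0$ for pairs with $q=0$, are feasible and have total value $\mathrm{LP}/8$.

Second, the auction earns at least $\mathrm{LP2}/24$. Let $y$ now be the optimum that it uses. Let $X_{ij}$ indicate that $i$ wants $j$, and let $Y_{ij}$ equal $\pi_{ij}$ if $X_{ij}=1$ and $0$ otherwise. By the definition of $\pi_{ij}$ and (4),
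$$\mathbb EX_{ij}=\tfrac14\mathbb E[y_{ij}(V_{ij})],\qquad\mathbb EY_{ij}=\tfrac14\mathbb E[\varphi_{ij}(V_{ij})y_{ij}(V_{ij})].$$
Replace the last term of $L_{ij}$ by $\frac4{3B_i}\sum_{k\ne j}Y_{ik}$. Prices are at most $B_i/4$, so $X_{ij}=1$ and $L_{ij}<1$ again force a sale. Also $L_{ij}$ is independent of $Y_{ij}$, and $\mathbb EL_{ij}\le\frac14+\frac14+\frac13=\frac56$. Hence
$$\mathbb E[\text{revenue}]\ \ge\ \sum_{i,j}\mathbb E[Y_{ij}(1-L_{ij})]\ \ge\ \frac{\mathrm{LP2}}{24}\ \ge\ \frac{\mathrm{OPT}}{192}.\qquad ∎$$
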